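\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\expectation}{\mathbb{E}}

\begin{document}

\title{Hash chain traversal algorithms \\ with optimal tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-way hash chain of length $n$ is generated in one direction and consumed in the other. A device that cannot hold the whole chain keeps at most $s$ of its values and recomputes the rest, using at most $t$ hash evaluations for any one output.

Coppersmith and Jakobsson~\cite{CJ02} showed in 2002 that the product $s\cdot t$ is asymptotically at least
\begin{equation}\label{eq:product}
\tfrac14\cdot(\log_2 n)^2 ,
\end{equation}
and gave an algorithm whose product is twice as large. To our knowledge it has remained open whether the lower bound can be attained.

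We attain it, with $s=\frac12\log_2 n+O(1)$ and $t=\frac12\log_2 n+O(\sqrt{\log n})$. We also find the whole tradeoff: as $s$ and $t$ grow, the longest chain that can be traversed satisfies $\log n\sim\min\{\log\binom{s+t}{s},\frac s2\log t\}$. The converse extends to arbitrary algorithms when the hash function is a random oracle.
\end{abstract}

\section{The Basic Traversal System}

This section sets up the traversal problem, recalls what is known about it, and locates the factor of two that the later sections remove. We write $\lg$ for $\log_2$ and $u^+$ for $\max\{u,0\}$. Intervals of positions are sets of integers.

A {\em hash chain} consists of a seed $X_0$ and the values $X_i=f(X_{i-1})$, $0<i<n$. We call the computation of $X_i$ from $X_{i-1}$ an evaluation of {\em link} $i$. In one-time password systems~\cite{Lamport81} the values are disclosed in the order $X_{n-1},\ldots,X_0$. Since $f$ cannot be inverted, each has to be stored or recomputed from a stored predecessor, called a {\em checkpoint}. The same task arises in reverse-mode differentiation~\cite{Griewank92} and in walking backwards along a singly linked list~\cite{BP06,MP07}.

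As usual, the pass that creates the chain is free and may leave any checkpoints behind. It is followed by rounds $x=n-1,\ldots,0$, where round $x$ outputs $X_x$. Let $P_x$ be the set of positions stored when round $x$ begins, with $P_{-1}=\emptyset$, and let $E_x$ be the set of links evaluated in that round. These sets form an {\em $(s,t)$ schedule of length $n$} if $|P_x|\le s$, $|E_x|\le t$, and
\begin{equation}\label{eq:valid}
\text{for each } p\in P_{x-1}\cup\{x\}\text{ there is } q\in P_x \text{ with } q\le p \text{ and } (q,p]\subseteq E_x .
\end{equation}
We assume $t\ge1$ and let $N(s,t)$ be the greatest length of an $(s,t)$ schedule. Shorter lengths are obtained by dropping the first rounds. This definition does not charge for scratch space inside a round, which strengthens the lower bounds. Our algorithms stay within $s$ stored values at every moment.

Let $n=2^k$. Itkis and Reyzin~\cite{IR01} and Jakobsson~\cite{Jakobsson02} achieve $s,t\approx k$. Coppersmith and Jakobsson~\cite{CJ02} reduce $t$ to about $k/2$, see also~\cite{YSEL09}, and prove the bound~\eqref{eq:product}. Sella~\cite{Sella03} treats small $t$. Schoenmakers~\cite{Schoenmakers16} achieves $s=k$ and $t=\lceil k/2\rceil$, which is optimal among the {\em binary} schemes, those that split the chain recursively at its midpoint. He regards it as doubtful that~\eqref{eq:product} can be reached, because its proof uses only the average work per round.

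If only the average is constrained, the problem is solved by the binomial checkpointing of Griewank~\cite{Griewank92,GPR96}, which reaches length roughly $\binom{s+t}{s}$ but concentrates its work in long bursts. A limit on every round can be strictly more costly: Ben-Amram and Petersen~\cite{BP06} separate the two settings for list traversal with a fixed number of pointers.

\subsection{Asymptotic Storage-Time Product}

In a binary scheme, the recursion leading to position $x$ has one checkpoint for each binary digit $1$ of $x$. For most $x$ this accounts for only about half of the $k$ storage slots. The others are kept for the rare $x$ with many ones, and for values being prepared for later rounds.

Luby and Richardson~\cite{LR21} met a factor of two of this kind in liquid distributed storage, where a cyclic repair queue leaves half of the overhead capacity idle. They generate fragments ahead of time, for nodes that do not yet exist, and hold them in the idle capacity. These {\em transient} fragments give up their space just as the {\em settled} fragments come to need it, so one region serves both. We apply that idea to checkpoints, and we borrow the two terms. Checkpoints for a later part of the chain are built early, in the slots that the current part is vacating. This spreads out the bursts of work with no first-order loss of storage.

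\begin{theorem}\label{thm:product}
For $k\ge32$ there is a schedule of length $2^k$ with
\[
s=\lceil k/2\rceil+2,\qquad t=\lceil k/2+10\sqrt k\,\rceil+1 .
\]
The least product $st$ over schedules of length $n$ is $(\frac14+o(1))\lg^2n$.
\end{theorem}

\begin{theorem}\label{thm:tradeoff}
As $\min\{s,t\}\to\infty$,
\[
\lg N(s,t)=(1+o(1))\min\Bigl\{\lg\binom{s+t}{s},\ \frac s2\lg t\Bigr\}.
\]
\end{theorem}

Thus a limit on every round costs nothing, to first order, as long as $t\le s^{2+o(1)}$. For $t\ge s^{2+\epsilon}$ it costs a constant factor in $\lg n$.

Sections~\ref{sec:queue} and~\ref{sec:full} give the algorithms, and Section~\ref{sec:limits} gives the converse bounds. The two theorems are deduced from these in Appendix~\ref{app:main}.

\section{Repacked Checkpoint Queue Schemes}\label{sec:queue}

Work done ahead of a deadline is easier to describe with time reversed. A deadline then becomes an arrival, and a checkpoint under construction becomes a job waiting in a queue. All of our schemes are specified in this way.

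\subsection{The Checkpoint Queue}

Take a tree on $[0,n)$ with root $0$, numbered in preorder, so that each subtree is an interval beginning at its own root. Let $\pi(y)$ be the parent of $y$, and call $y-\pi(y)$ the {\em length} of $y$. Let $A(x)$ be the set of nonzero nodes on the path from $0$ to $x$. The {\em batch} of $x$ is
\[
J_x=A(x-1)\setminus A(x),\qquad J_0=\emptyset .
\]
It is empty if $x$ is a first child. Otherwise it is the path from the preceding sibling of $x$ down to $x-1$, and its lengths sum to $x-1-\pi(x)$.

The queue process starts with a token labeled $0$ at position $0$, and runs through stages $x=1,\ldots,n-1$. Stage $x$ has two steps.
\begin{enumerate}
\item A {\em settled} token labeled $x$ is created at position $x$. The tokens with labels in $J_x$ are {\em released} and become {\em transient}.
\item The following is done $t$ times, or until no transient token remains: the transient token with the largest label moves down one position. Token $y$ is deleted when it reaches position $\pi(y)$.
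\end{enumerate}

\begin{lemma}[Reversal]\label{lem:reverse}
If there are never more than $s$ tokens, then there is an $(s,t)$ schedule of length $n$. This remains true if step~2 is replaced by any rule that makes at most $t$ moves of transient tokens and never moves a token while one of its children exists.
\end{lemma}
\begin{IEEEproof}
By the time a token is released, all of its children have been created and released. They have larger labels, so step~2 is a rule of the stated kind. Under such a rule, token $\pi(y)$ is still at position $\pi(y)$ when token $y$ is deleted.

Let a token at position $p$ stand for a register holding $X_p$. Initialize the registers to the final state of the process, and run it backwards. A move is undone by applying $f$ to the register. If the move deleted token $y$, it is undone by applying $f$ to the register of $\pi(y)$ and putting the result in a new register. The creation of token $x$ is undone by outputting $X_x$ and freeing its register. Thus stage $x$ becomes round $x$, and round $0$ outputs the seed.
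\end{IEEEproof}

\subsection{The Fixed Radix Scheme}

We begin with the tree $B(a,c)$ that underlies binomial checkpointing~\cite{Griewank92}. It is a single node if $a=0$ or $c=0$. Otherwise it is $B(a,c-1)$ with a copy of $B(a-1,c)$ attached as the last child of the root. By Pascal's rule it has $\binom{a+c}{a}$ nodes and depth at most $a$. The attached child has length $\binom{a+c-1}{a}$, so induction also shows that the lengths sum to $a\binom{a+c}{a+1}$.

Fix $a,c,L\ge1$ and put
\[
R=\binom{a+c}{a},\qquad \bar c=\frac{ac}{a+1},\qquad n=R^L .
\]
The lengths in $B(a,c)$ then sum to $\bar cR$. Write $x_{L-1},\ldots,x_0$ for the base $R$ digits of a position $x$. The {\em level} of $y>0$ is the index $j$ of its lowest nonzero digit. We obtain $\pi(y)$ by replacing that digit with its parent in $B(a,c)$.

The subtree of $y$ consists of the positions that agree with $y$ above digit $j$ and whose digit $j$ lies in the subtree of $y_j$. It is an interval beginning at $y$, so the numbering is a preorder. Its members have level at most $j$, and token $y$ is released at a multiple of $R^j$. The level $j$ part of $A(x)$ depends only on the digits $x_j,\ldots,x_{L-1}$. It has at most $a$ members, and it is empty if $x_j=0$.

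We run the queue process on this tree with $t=\lceil L\bar c\rceil+R^2$. The first term pays for the average load. The second is a margin that all levels share.

\subsection{Analysis of the Fixed Radix Scheme}

\begin{lemma}\label{lem:deadline}
A token of level $j$ released at stage $y$ is deleted before stage $y+\lceil R^{j-1}\rceil$.
\end{lemma}
\begin{IEEEproof}
We use induction on $y$. Let $z$ be the token and let $\tau=\lceil R^{j-1}\rceil$. If $z$ survives stages $y,\ldots,y+\tau-1$, then these stages make $t\tau$ moves, all on labels at least $z$. We count the moves that such labels can absorb.

The labels in $[z,y)$ form the subtree of $z$. One that has level $i\le j$ and was released before $y$ was released by stage $y-R^i$. By induction it is gone before stage $y$. The others form the path from $z$ to $y-1$, whose total length is
\[
y-1-\pi(z)<R^{j+1}\le R^2\tau .
\]
Token $y$ has level at least $j$ and stays settled. The labels in $(y,y+\tau)$ have levels $i\le j-2$. Those of level $i$ come from $\tau/R^{i+1}$ copies of $B(a,c)$, each stretched by $R^i$, so their total length is $\bar c\tau$. Altogether fewer than $(R^2+L\bar c)\tau\le t\tau$ moves are possible, a contradiction.
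\end{IEEEproof}

A level may need one slot more than the $a$ slots allowed for its settled tokens. The next proof finds that slot in a lower level which is standing empty.

\begin{proposition}\label{prop:radix}
For all $a,c,L\ge1$ there is a schedule of length $R^L$ with
\[
s=La+2,\qquad t=\lceil L\bar c\rceil+R^2 .
\]
\end{proposition}
\begin{IEEEproof}
We count the tokens of level $j$ just after step~1 of stage $x$, with the convention $x_{-1}=0$. Let $y$ be $x$ rounded down to a multiple of $R^j$. By Lemma~\ref{lem:deadline}, every transient token of level $j$ belongs to $J_y$, and there are none unless $x_{j-1}=0$.

If $x_{j-1}\ne0$, the count is therefore at most $a$, and it is $0$ when $x_j=0$. If $x_{j-1}=0$ and $x_j=0$, there are no settled tokens and at most $a$ transient ones. If $x_{j-1}=0$ and $x_j\ne0$, all tokens of level $j$ lie in $A(y-1)\cup\{y\}$, so there are at most $a+1$. In each case the count is at most
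\[
a+\mathbf 1[x_{j-1}=0]-\mathbf 1[x_j=0].
\]
The sum over $j$ telescopes to at most $La+1$. Add token $0$ and apply Lemma~\ref{lem:reverse}.
\end{IEEEproof}

The choice $a=c=1$ recovers the asymptotic product $\frac12\lg^2n$ of the binary schemes. Already $a=1$, $c=2$ gives $s=\log_3n+2$ and $t=\log_3n+9$, with product asymptotically below $0.4\lg^2n$. As $a=c$ grows the constant tends to $\frac14$.

\subsection{Small Time Budgets}

When $t$ is much smaller than $s$, the margin $R^2$ is too expensive. In that range a known construction is enough. The following is Sella's scheme~\cite{Sella03} in slightly weaker form, with a proof included for completeness.

\begin{lemma}\label{lem:sella}
For $R\ge2$ and $L\ge1$ there is an $(LR+1,L)$ schedule of length $R^L$.
\end{lemma}
\begin{IEEEproof}
Use the tree above with $c=1$ and $a=R-1$, so that $B(a,c)$ is a path. Replace step~2 as follows: for each $j$ with $x_j\ne0$, move the transient token of level $j$ with the largest label, if there is one.

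Level $j$ releases $R-1$ tokens of length $R^j$ at each positive multiple of $R^{j+1}$. They wait $R^j$ stages and are then deleted, one every $R^j$ stages, before the next release. Their children of lower level are gone by the end of the wait, so Lemma~\ref{lem:reverse} applies. At stage $x$ the level holds $x_j$ settled tokens and at most $R-x_j$ transient ones.
\end{IEEEproof}

\section{An Adaptive Repacking Approach}\label{sec:full}

The fixed radix scheme approaches~\eqref{eq:product} slowly, since its margin is exponential in $a+c$. We now give a second scheme, which keeps the binary recursion and offers it half of its usual storage. Each subtree receives a budget of slots. Its early parts receive less, because the preceding batch still occupies some of the slots. When a budget is about to become too small, the recursion takes one step in radix four. That step costs extra time, but it is needed rarely.

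\subsection{Budgets and Parameters}

Fix $k\ge32$, and let $m$ be the integer with $\sqrt{k/2}<2^m\le\sqrt{2k}$. Then $m\ge3$.

Every node has a {\em type} $(h,a)$, consisting of a {\em height} $h\ge0$ and an integer {\em budget} $a\ge h/2$. Its subtree has $2^h$ nodes. The root has type $(k,\lceil k/2\rceil)$. A node is {\em tight} if $h=2a>0$.

The children of a node that is not tight have heights $0,1,\ldots,h-1$, in this order. For a tight node, the last of these is replaced by two further children of height $h-2$. A child of height $j$ has budget
\begin{equation}\label{eq:budget}
b=\max\bigl\{\lceil j/2\rceil,\ a-1-(h-j-m)^+\bigr\}.
\end{equation}
We will use three facts that follow directly from this definition.
\begin{itemize}
\item Every child has $j\le2a-2$, and hence $b\le a-1$. So heights and budgets strictly decrease along any downward path.
\item Heights and budgets do not decrease from one sibling to the next.
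\item A child of height $j$ has length $2^j$, $2\cdot2^j$ or $3\cdot 2^j$. The first child of that height has length $2^j$.
\end{itemize}

Put
\[
W=\frac k2+\sqrt{2k}+\frac{4k}{2^m}.
\]
The following bound on the average load is proved in Appendix~\ref{app:load}.

\begin{lemma}\label{lem:load}
The lengths of the proper descendants of any node of height $h$ sum to at most $2^hW$.
\end{lemma}

We run the queue process with $t=\lceil k/2+10\sqrt k\,\rceil+1$. The choice of $m$ gives $2^m+k/2^m\le3\sqrt{k/2}$, and $7\sqrt2<10$. Therefore
\begin{equation}\label{eq:margin}
t\ge W+1+2^{m+2}.
\end{equation}

\subsection{Analysis}

We first bound the rate at which a batch gives up its slots.

\begin{lemma}\label{lem:drain}
Let $z>0$ have height $h$, and let $0\le j\le(h-1)^+$. By the end of stage $z+2^j-1$, the batch $J_z$ has either been deleted or received at least $2^{j+m+2}$ moves. In particular, it is gone by the end of the last stage in the subtree of $z$.
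\end{lemma}
\begin{IEEEproof}
We use induction on $z$. Assume that $J_z$ is not empty, and let $y$ be the preceding sibling of $z$. A label in $[y,z)$ outside $J_z$ belongs to a batch $J_{z'}$ with $y<z'<z$. The subtree of $z'$ lies within that of $y$, so this batch is gone before stage $z$. Hence, while $J_z$ survives, every move of stages $z,\ldots,z+2^j-1$ goes to $J_z$ or to a label in $(z,z+2^j)$.

These last labels form the subtrees of the first $j$ children of $z$. By Lemma~\ref{lem:load} their total length is at most
\[
\sum_{i<j}2^i(1+W)<2^j(1+W).
\]
The first claim now follows from~\eqref{eq:margin}. The total length of $J_z$ is less than $3\cdot2^h$, so taking $j=(h-1)^+$ gives the second.
\end{IEEEproof}

The batch $J_z$ drains while the subtree of $z$ fills, and the two fit within a single budget.

\begin{lemma}[Repacking]\label{lem:repack}
Let $z$ have type $(h,a)$ and let $x$ lie in its subtree. Just after step~1 of stage $x$, at most $a+1$ tokens have labels in $J_z\cup(z,x]$.
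\end{lemma}
\begin{IEEEproof}
We use induction on $h$. If $J_z$ is not empty, write it as a downward path $y_0,y_1,\ldots$\,. The sibling $y_0$ has height at most $h$ and budget at most $a$. So $y_i$ has height at most $h-i$ and budget at most $a-i$. In particular $|J_z|\le a+1$, which settles the case $x=z$.

Otherwise $x$ lies in the subtree of a child $z'$ of $z$, of type $(j,b)$. By Lemma~\ref{lem:drain}, the surviving labels in $(z,z')$ all belong to $J_{z'}$. By induction, and counting $z'$ itself, at most $b+2$ tokens have labels in $(z,x]$. Suppose that $r$ tokens of $J_z$ survive. Since larger labels move first, these are $y_0,\ldots,y_{r-1}$. We must show that $b+r\le a-1$.

This is clear for $r=0$, so let $r\ge1$. By~\eqref{eq:budget} it is enough to prove
\begin{equation}\label{eq:two}
r\le h-j-m\qquad\text{and}\qquad r\le a-1-\lceil j/2\rceil .
\end{equation}
Since $x\ge z+2^j$, the batch has received at least $2^{j+m+2}$ moves. Its total length is less than $2^{h+2}$, so $h-j-m\ge1$. It follows that $j\le h-4$, and hence $\lceil j/2\rceil\le a-2$. This proves~\eqref{eq:two} for $r=1$.

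For $r\ge2$, let $(h',a')$ be the type of $y_{r-2}$. All moves received by the batch have gone to $y_{r-1},y_r,\ldots$\,, whose lengths sum to $2^{h'}-1$. Thus $h'\ge j+m+3$, and so $a'\ge\lceil j/2\rceil+3$. Combining these with $h'\le h-r+2$ and $a'\le a-r+2$ gives~\eqref{eq:two}.
\end{IEEEproof}

\begin{proposition}\label{prop:adaptive}
For $k\ge32$ there is a schedule of length $2^k$ with $s=\lceil k/2\rceil+2$ and $t=\lceil k/2+10\sqrt k\,\rceil+1$.
\end{proposition}
\begin{IEEEproof}
Apply Lemma~\ref{lem:repack} to the root, add token $0$, and use Lemma~\ref{lem:reverse}.
\end{IEEEproof}

\subsection{Operating the Scheme}

The schedule does not depend on the chain values, and it need not be tabulated. After stage $x$, only batches $J_z$ with $z\in A(x)$ can be unfinished. Until such a batch is finished, it receives every move from stage $z$ onwards that does not go to a label above $z$. The number of moves that did go to those labels is their total released length, less the work outstanding in deeper batches. Total lengths of subtrees depend only on their types, of which there are $O(k^2)$. Working upwards from $x$, we can therefore find all token positions in time polynomial in $k$. As in the earlier work, this bookkeeping is not counted in $s$ or $t$.

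We have not optimized the lower order terms. For a length such as $2^{32}$ they outweigh the saving, and the guarantee of~\cite{Schoenmakers16} has the smaller product.

\section{Limits on Traversal}\label{sec:limits}

We prove two bounds on $N(s,t)$, one for each term in Theorem~\ref{thm:tradeoff}. The first is essentially the known bound for average work~\cite{GPR96,CJ02}. We rederive it because our schedules have free scratch space. The second uses the limit on every round. It is related to the bound of~\cite{BP06} for fixed $s$ and to the Fibonacci bound for parallel reversal~\cite{Walther04}, but we need it uniformly in $s$ and $t$.

A {\em relaxed} schedule may contain extra rounds that output nothing, and it has no limit on the links per round. Condition~\eqref{eq:valid} is preserved if we keep only a consecutive run of rounds, or discard all positions above a given one. It is also preserved if we {\em contract} a link, which means identifying its two ends and keeping the earlier of their two outputs.

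By repeated use of~\eqref{eq:valid}, any stored or output position can be traced back to a checkpoint held at any given earlier time, and all links between the two are evaluated in the meantime. In particular, position $0$ is stored until it is output.

\begin{lemma}\label{lem:split}
In a relaxed schedule of length $n\ge1$ and storage $s$ there is $p\in[1,n]$ with these properties.
\begin{enumerate}
\item Some round, no later than the one that outputs $p-1$, begins with no checkpoint in $(0,p)$.
\item If $p<n$, then the rounds up to the output of $p$, with $[0,p]$ contracted to a point, form a relaxed schedule of length $n-p$ and storage $s-1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The first property holds for $p=1$. Take the largest $p$ for which it holds. If $p<n$, it fails for $p+1$. So every round up to the output of $p$ begins with a checkpoint in $(0,p]$, in addition to $0$. Contraction merges the two.
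\end{IEEEproof}

\subsection{The Average Work Bound}

\begin{proposition}\label{prop:binomial}
$N(s,t)<(s+t+1)\binom{s+t}{s}$.
\end{proposition}
\begin{IEEEproof}
We claim that a relaxed schedule with storage $s$, in which each link is evaluated in at most $c$ rounds, has length at most $\binom{s+c+1}{s}-1$. This is clear if $s=0$ or $c=0$.

Otherwise take $p$ from Lemma~\ref{lem:split}. Between the round in its first property and the output of $p-1$, every link in $(0,p-1]$ is evaluated. The later rounds, restricted to $[0,p-1)$, thus form a relaxed schedule of length $p-1$ with parameters $s$ and $c-1$. By induction,
\[
n=(n-p)+(p-1)+1\le\binom{s+c}{s-1}+\binom{s+c}{s}-1 ,
\]
which proves the claim.

In an $(s,t)$ schedule of length $n$, at most $tn/(t+1)$ links are evaluated in more than $t$ rounds. Contracting them leaves at least $n/(t+1)$ positions. The claim with $c=t$ gives $n<(t+1)\binom{s+t+1}{s}=(s+t+1)\binom{s+t}{s}$.
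\end{IEEEproof}

\subsection{The Deadline Bound}

\begin{proposition}\label{prop:root}
$N(s,t)<3(1+\sqrt t\,)^{s+1}$.
\end{proposition}
\begin{IEEEproof}
Put $N(-1,t)=N(0,t)=0$. Take an $(s,t)$ schedule of length $n\ge1$, and take $p$ from Lemma~\ref{lem:split}. The contracted schedule in that lemma has no extra rounds, so $n-p\le N(s-1,t)$. We show that
\[
M:=\lfloor(p-1)/t\rfloor-2\le N(s-2,t).
\]
We may assume $M\ge1$.

Let $y\ge p-1$ be smallest with $P_y\cap(0,p)=\emptyset$. Rounds $y,\ldots,p-1$ evaluate every link in $(0,p-1]$. Hence $t(y-p+2)\ge p-1$, which gives $y-M\ge p$.

Rounds $y,\ldots,y-M$ evaluate fewer than $p$ links in all. None of them can derive a position at least $p$ from a checkpoint below $p$, because tracing that position back to $P_y$ would cover all of $(0,p]$. So in these rounds the checkpoints below $p$ can be ignored. In each of the rounds $y-1,\ldots,y-M$ there are at least two of them, namely $0$ and, by the choice of $y$, one in $(0,p)$. Keep these $M$ rounds and the positions $[p,y)$, and contract $[p,y-M]$. The result is an $(s-2,t)$ schedule of length $M$, as required.

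It follows that $p\le t\,(N(s-2,t)+3)$. Thus $G(s)=N(s,t)+3$ satisfies
\[
G(s)\le G(s-1)+t\,G(s-2),\qquad G(-1)=G(0)=3 .
\]
The number $\lambda=1+\sqrt t$ satisfies $\lambda^2\ge\lambda+t$, so $G(s)\le3\lambda^{s+1}$ by induction.
\end{IEEEproof}

\subsection{Coded Storage}

An algorithm might store arbitrary functions of the chain in place of checkpoints. This brings no first-order gain for an ideal hash function.

Let $f:\{0,1\}^w\to\{0,1\}^w$ and $X_0$ be independent and uniformly random. A {\em general algorithm} keeps a state of $S$ bits between rounds. Its initial state is any function of $(X_0,f)$. In each round it knows the round number, makes at most $t$ queries to $f$, computes without limit, and produces an output and a new state.

\begin{proposition}\label{prop:oracle}
Let $1\le t<n$ and $w\ge6\lg n$. If a general algorithm outputs $X_{n-1},\ldots,X_0$ correctly with probability at least $\frac12$, then $n\le N(s,t)$ for
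\[
s=\Bigl\lfloor\frac{S+\lg n+2}{w-5\lg n}\Bigr\rfloor .
\]
\end{proposition}

The proof, in Appendix~\ref{app:oracle}, uses the method of reading a pebbling off an execution after the fact~\cite{DNW05,DKW11}. If $w/\lg n\to\infty$ and $S/w\to\infty$, then $s\sim S/w$. The converse parts of both theorems then apply to general algorithms, with storage measured in hash values.

\appendices

\section{Proof of Theorems \ref{thm:product} and \ref{thm:tradeoff}}\label{app:main}

\subsubsection{The product}
The schedule in Theorem~\ref{thm:product} is that of Proposition~\ref{prop:adaptive}. With $k=\lceil\lg n\rceil$ it gives $st\le(\frac14+o(1))\lg^2n$.

For the converse, the standard bounds $\lg\binom{s+t}{s}\le(s+t)H(\frac{s}{s+t})$ and $H(q)\le2\sqrt{q(1-q)}$ for the binary entropy give $\lg\binom{s+t}{s}\le2\sqrt{st}$. Since $s+t+1\le st+2$, Proposition~\ref{prop:binomial} yields
\[
\lg n\le2\sqrt{st}+\lg(st+2).
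\]
Hence $st\ge(\frac14-o(1))\lg^2n$.

\subsubsection{The upper bound on length}
Let $\min\{s,t\}\to\infty$. For every fixed $i$ we eventually have $\binom{s+t}{s}\ge\binom{s+t}{i}$, so $\lg(s+t+1)=o(\lg\binom{s+t}{s})$. Also $(s+1)\lg(1+\sqrt t\,)\sim\frac s2\lg t$. Propositions~\ref{prop:binomial} and~\ref{prop:root} now give the upper bound in Theorem~\ref{thm:tradeoff}.

\subsubsection{The lower bound on length}
By passing to subsequences we may assume that $t/s\to\theta\in[0,\infty]$.

Suppose $\theta=0$. Lemma~\ref{lem:sella} with $L=t$ and $R=\lfloor(s-1)/t\rfloor$ gives $\lg N(s,t)\ge(1-o(1))\,t\lg(s/t)$. This suffices, because $\lg\binom{s+t}{s}\le t\lg(e(s+t)/t)\sim t\lg(s/t)$.

Suppose $0<\theta<\infty$. By Stirling's formula $\lg\binom{s+t}{s}\sim s\,g(\theta)$, where
\[
g(\theta)=(1+\theta)\lg(1+\theta)-\theta\lg\theta .
\]
Fix $a\ge1/\theta$, and put $c=\lfloor\theta a\rfloor$ and $L=\lfloor(s-2)/a\rfloor$. Since $\bar c<\theta a$ and $R$ is fixed, eventually $\lceil L\bar c\rceil+R^2\le t$. Proposition~\ref{prop:radix} gives
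\[
\liminf\frac{\lg N(s,t)}{s}\ge\frac1a\lg\binom{a+c}{a}.
\]
The right side tends to $g(\theta)$ as $a\to\infty$.

Suppose $\theta=\infty$. Take $a=1$, $L=s-2$, and $R=c+1=\lfloor\min\{t/s,\sqrt{t/2}\}\rfloor$. Then $\lceil L\bar c\rceil\le sR/2\le t/2$ and $R^2\le t/2$. Proposition~\ref{prop:radix} gives
\[
\lg N(s,t)\ge(s-2)\lg R\sim\min\Bigl\{s\lg\frac ts,\ \frac s2\lg t\Bigr\}.
\]
This suffices, because $\lg\binom{s+t}{s}\le s\lg(e(s+t)/s)\sim s\lg(t/s)$.

\section{Proof of Lemma \ref{lem:load}}\label{app:load}

Write the total length of the proper descendants of a node of type $(h,a)$ as $2^h(h/2+D(h,a))$. For the children of a node that is not tight, the terms not involving $D$ contribute
\[
\sum_{j<h}\bigl(2^j+j2^{j-1}\bigr)=h2^{h-1}.
\]
At a tight node there is one more child, of length $3\cdot2^{h-2}$, and the term $(h-1)2^{h-2}$ is replaced by $(h-2)2^{h-2}$. The net increase is $2^{h-1}$. Hence
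\begin{equation}\label{eq:excess}
D(h,a)=\tfrac12\,\mathbf 1[\text{tight}]+\sum_{\text{children }(j,b)}2^{j-h}D(j,b).
\end{equation}

Call $u=2a-h\ge0$ the {\em surplus} of the node. Put
\[
\kappa=\sqrt{2k},\qquad \delta=2^{2-m}+\frac1\kappa,\qquad
\psi(v)=\frac{((\kappa-v)^+)^2}{2\kappa}\quad(v\in\mathbb R).
\]
We prove by induction on $h$ that
\begin{equation}\label{eq:potential}
D(h,a)\le\psi(u)+h\delta .
\end{equation}
This gives the lemma, since $\psi(u)\le\kappa/2$ and $k/2+\kappa/2+k\delta=W$. For $h=0$ we have $D=0$.

By~\eqref{eq:budget}, a child of height $h-i$ has surplus at least $u+\xi_i$, where
\[
\xi_i=i-2-2(i-m)^+ .
\]
Note that $|\xi_i|\le|i-2|$. Let $I$ be random, with $\Pr(I=i)=2^{-i}$ for $i\ge1$. Then $\expectation I=2$, $\expectation(I-2)^2=2$ and $\expectation(I-m)^+=2^{1-m}$. Put $\xi=\xi_I$ if the node is not tight, and $\xi=\xi_{\max\{I,2\}}$ if it is. Since $\xi_1=-1$ and $\xi_2=0$,
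\[
\expectation\xi=\tfrac12\,\mathbf 1[\text{tight}]-2^{2-m},\qquad \expectation\xi^2\le2 .
\]

The weights in~\eqref{eq:excess}, grouped by $i=h-j$, are the probabilities of the values $i\le h$ of the index used in $\xi$. The function $\psi$ is nonnegative and nonincreasing, so the induction hypothesis gives
\[
D(h,a)\le\tfrac12\,\mathbf 1[\text{tight}]+(h-1)\delta+\expectation\psi(u+\xi).
\]
The derivative $\psi'$ is $(1/\kappa)$-Lipschitz. Moreover $-1\le\psi'(u)\le0$, and $\psi'(u)=-1$ at a tight node, where $u=0$. Therefore
\[
\expectation\psi(u+\xi)\le\psi(u)+\psi'(u)\,\expectation\xi+\frac{\expectation\xi^2}{2\kappa}
\le\psi(u)-\tfrac12\,\mathbf 1[\text{tight}]+\delta .
\]
The last two displays prove~\eqref{eq:potential}.

\section{Proof of Proposition \ref{prop:oracle}}\label{app:oracle}

By fixing its coins we may assume that the algorithm is deterministic. Call a pair $(X_0,f)$ {\em simple} if $X_0,\ldots,X_{n-1}$ are distinct. This fails with probability at most $n^22^{-w}<\frac14$.

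\subsubsection{Live positions}
Fix a round $x$ and a state $\sigma$, and run rounds $x,\ldots,0$ from $\sigma$. A {\em mention} is a query or an output in this run. There are at most $n(t+1)\le n^2$ mentions. Position $i$ is {\em live} if $X_i$ is mentioned and, in case $i>0$, no query of $X_{i-1}$ precedes its first mention. We claim that
\begin{equation}\label{eq:live}
\Pr(\text{the pair is simple and more than $s$ positions are live})\le(n^52^{-w})^{s+1}.
\end{equation}

A pair $(X_0,f)$ is a table of $2^w+1$ words. Given a pair in this event, select $s+1$ live positions. For each selected $i$, record three numbers: $i$, the index of the first mention of $X_i$, and the index of the first query of $X_{i-1}$. If there is no such query, repeat the second number. There are at most $n^{5(s+1)}$ such records. Omit from the table the $s+1$ distinct entries that define the selected $X_i$. List the other entries in the order in which the following decoder needs them.

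The decoder replays the run. When the first query of $X_{i-1}$ occurs for a selected $i$, the answer $X_i$ has already been mentioned, and the record says where. Other new queries are answered from the list. After the replay all selected values are known. The decoder next follows the chain from position $0$. Each value is selected, or is given by an entry already recovered, or is read from the list. This recovers all the omitted entries. Finally it reads the rest of the table.

The record and the shortened list thus determine the pair, which proves~\eqref{eq:live}.

\subsubsection{The induced schedule}
By the choice of $s$ we have $n2^S(n^52^{-w})^{s+1}<\frac14$. Take a union bound over $x$ and $\sigma$. It shows that there is a simple pair on which the algorithm succeeds and on which every such run has at most $s$ live positions.

For this pair, let $P_x$ be the live set of the run from the actual state at the start of round $x$. Let $E_x$ be the set of links $i$ such that $X_{i-1}$ is queried in round $x$. Then $|P_x|\le s$ and $|E_x|\le t$.

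Suppose that $p\in P_{x-1}$, or that $X_p$ is mentioned in round $x$, as it is for $p=x$. If $p\notin P_x$, then $p>0$ and $X_{p-1}$ is queried in round $x$. So $p\in E_x$, and the same reasoning applies to $p-1$. The descent stops at a member of $P_x$, which proves~\eqref{eq:valid}. These sets therefore form an $(s,t)$ schedule of length $n$.

\end{document}
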